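\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}\newtheorem*{remark*}{Remark}

\newcommand{\Stop}{\textsf{stop}}
\newcommand{\Right}{\textsf{right}}
\newcommand{\Down}{\textsf{down}}

\title{Deterministic renaming with expanders:\\
tight step bounds and applications to splitter networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is classical that $k$ asynchronous processes with identifiers in
$\{1,\dots,N\}$ can pick distinct names in a range of size $M=O(k)$, using
only read/write registers and without waiting for each other. We determine
how many steps a deterministic algorithm needs for this task. For an absolute
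constant $C$ and all $Ck\le M<N$, the answer is
\[
  \Theta\Big(\min\Big\{k,\ \log k+\log\frac{\log N}{\log M}\Big\}\Big).
\]
For $M=O(k)$, one algorithm attains this bound without knowing $k$ or $N$.
Earlier sublinear bounds were at least of order $\log k\cdot\log N$.

We also give an algorithm for unbounded identifiers with $O(k)$ names, $O(k)$
steps and $O(k)$ registers. The best previous space for $O(k)$ steps was
$O(k^{3/2})$, obtained by Aspnes with an acyclic network of splitters. He
asked whether such networks can be smaller, and we construct one of size
$O(k^{1.37})$.
\end{abstract}

\section{Introduction}

In the \emph{renaming} problem~\cite{abdpr}, processes start with distinct
identifiers from a large range and must output distinct names from a small
range. They run at arbitrary speeds, may crash, and communicate through
registers that can only be read and written. The size of the small range has
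been studied extensively: $2k-1$ names are enough for $k$ processes, and for
infinitely many $k$ this is optimal~\cite{hs,cr}.

How much time does renaming take? Several algorithms need $O(k)$ steps per
process, and this is optimal if the identifiers are huge. For smaller
identifiers, the known upper and lower bounds did not match, even when $N$ is
polynomial in~$k$. We close the gap, provided the number of names exceeds $k$
by a sufficiently large constant factor.

\subsection*{Renaming game}

We write $[n]=\{1,\dots,n\}$ and $\#S$ for the size of a set. Logarithms are
binary. Inside $O(\cdot)$, a logarithm is taken to be at least~$1$.

\medskip\noindent
\textbf{Game.} An algorithm fixes a deterministic program for every
identifier, and an initial value for every register. A \emph{step} of a program
is one atomic read or write. Any process may access any register, and local
computation is free. An opponent, called Scheduler, selects the participating
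processes and repeatedly decides which of them takes the next step. The
resulting sequence of steps is an \emph{execution}. Scheduler may ignore a
process forever, which models a crash. He wins if two processes output the
same name, or if some process exceeds the allowed range of names or number of
steps.

\begin{definition*}
$T(k,N,M)$ is the least $t$ for which some algorithm has the following
property. In each execution with at most $k$ participants, all with identifiers
in $[N]$, every process outputs a name in $[M]$ within $t$ of its own steps,
and the names are distinct.

An algorithm is \emph{adaptive} if it accepts all positive integers as
identifiers and does not depend on $k$ or $N$. Its costs are stated in terms of
the actual number $k$ of participants.
\end{definition*}

For example, $T(2,N,3)\le 4$ for all $N$. This follows from the
\emph{splitter} of Lamport~\cite{lamport} and Moir and Anderson~\cite{ma}. It
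uses $2$ registers and at most $4$ steps per process, and returns \Stop,
\Right\ or \Down. If each process enters it at most once, then at every moment:
\begin{itemize}
\item[(S1)] at most one process has obtained \Stop;
\item[(S2)] if some process has entered and all that entered have returned,
then they did not all obtain \Right, and they did not all obtain \Down.
\end{itemize}
In particular, a process that is alone in a splitter stops there. All our
algorithms are built from splitters, whose code is recalled in
appendix~\ref{a:splitter}.

\begin{remark*}
We study the one-shot problem, in which names are never released. We use
neither randomness nor primitives such as test-and-set. The difficulty is that
when two processes compete for a name, both may lose. See
appendix~\ref{a:related} for other variants.
\end{remark*}

Chlebus and Kowalski~\cite{ck} used lossless expanders to obtain $O(k)$ names
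in $O(\log k\,(\log N+\log k\log\log N))$ steps, for known $k$ and $N$. They
lose another factor $\log k$ if $k$ is unknown. Their lower bound for
algorithms with $r$ registers is $1+\min\{k-2,\log_{2r}(N/2M)\}$. For adaptive
algorithms with $O(k)$ names, a lower bound $\Omega(\log k)$ follows
from~\cite{aacgg}.

Our first result is optimal for identifiers of polynomial size. The second is
the main result, and covers identifiers of every size.

\begin{proposition}\label{p:log}
There is an adaptive algorithm with names in $[2^{32}k]$ in which the process
with identifier $x$ takes $O(\log k+\log x)$ steps.
\end{proposition}

\begin{theorem}\label{t:main}
There is a constant $C$ such that for all $k\ge2$ and $Ck\le M<N$,
\[
 T(k,N,M)=\Theta\Big(\min\Big\{k,\ \log k+\log\frac{\log N}{\log M}\Big\}\Big).
\]
\end{theorem}

For $M=O(k)$, the upper bound needs no knowledge of the parameters.

\begin{theorem}\label{t:adaptive}
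There is an adaptive algorithm with $O(k)$ names in which the process with
identifier $x$ takes $O(\min\{k,\ \log k+\log\log x\})$ steps. If all
identifiers are in $[N]$, it only uses the first $O(N)$ registers.
\end{theorem}

Large space is unavoidable here. By the lower bound of Chlebus and Kowalski, an
algorithm with $t<k-1$ steps needs $(N/2M)^{\Omega(1/t)}$ registers. If we
allow $O(k)$ steps, then linear space is enough.

\begin{theorem}\label{t:linear}
There is an adaptive algorithm with $O(k)$ names and $O(k)$ steps per process
that only uses the first $O(k)$ registers.
\end{theorem}

The table compares these results with earlier ones.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|l|}
\hline
names & steps & registers & must know $k$ & reference\\ \hline\hline
$O(k^2)$ & $O(k)$ & $O(k^2)$ & no & \cite{ma,af}\\ \hline
$O(k^{3/2})$ & $O(k)$ & $O(k^{3/2})$ & no & \cite{aspnes}\\ \hline
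$2k-1$ & $O(k)$ & $O(k^2)$ & yes & \cite{ck}\\ \hline
$O(k)$ & $O(\log k(\log N+\log k\log\log N))$ & $O(k\log(N/k))$ & yes & \cite{ck}\\ \hline
$O(k)$ & $O(k)$ & $O(k)$ & no & theorem~\ref{t:linear}\\ \hline
$O(k)$ & $O(\min\{k,\log k+\log\log N\})$ & $O(N)$ & no & theorem~\ref{t:adaptive}\\ \hline
\end{tabular}
\end{center}

We have not optimized the constants, and they are large. The expanders in
section~\ref{s:log} are not explicit. Since local computation is free, each
process can find the lexicographically first suitable graph by itself.

\subsection*{Proof ideas}

We start from an idea of Chlebus and Kowalski. Put a splitter on each right
node of a lossless expander. A process views its current name as a left node
and tries the splitters of the neighbors. If it has a neighbor that nobody else
has, it obtains a new name. We use constant degree, so an attempt costs $O(1)$
steps, and at most $1/8$ of the processes fail. After $O(\log k)$ attempts on
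fresh splitters, everyone has a name in a smaller range. The reduction has to be
repeated many times, and so the costs multiply.

We make them add. Each process keeps a counter, which goes up by $1$ after a
failure and down by only $1$ after a success. Processes with different counters
use different splitters. Thus a process that has been unlucky competes only
with other unlucky ones, also in the next reductions. At most $k/4^s$ processes
reach a given reduction with counter $s$. This bounds the counters by
$O(\log k)$, and so the number of failures exceeds the number of successes by at
most $O(\log k)$. It also allows the ranges for large $s$ to be small, so that
they add up to a geometric series. We run this procedure twice: first to
shorten the names by a constant factor per success, and then to remove the last
$O(\log k)$ bits one at a time.

For theorem~\ref{t:linear}, the processes walk on a directed expander with a
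splitter on each node. By (S2), an edge can leave the set of visited nodes only
if some process is still at its tail. By expansion, $k$ processes can therefore
visit only $O(k)$ nodes together. A process never enters the same node twice,
so it must stop soon.

The lower bounds adapt two standard arguments, on the spread of information and
on hiding processes from each other. The main novelty of the paper is in the
upper bounds.

\subsection*{Applications: splitter networks and collect objects}

A \emph{splitter network} is a directed acyclic graph of splitters with one
entrance. Each splitter has a \Right\ wire and a \Down\ wire, and a wire leads
to another splitter or to an exit. A process follows the wires until it stops
or exits. The \emph{depth} is the largest number of splitters on a path.

The grid of Moir and Anderson stops $k$ processes using $\Theta(k^2)$
splitters. Aspnes~\cite{aspnes} reduced this to $O(k^{3/2})$ and left open
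whether the size can be reduced further. The algorithm of
theorem~\ref{t:linear} has linearly many splitters, but its graph has cycles.
There is also an improvement in the acyclic model.

\begin{proposition}\label{p:network}
For each $k$, there is a splitter network of depth $O(k)$ with
$O(k^{2-\log_3 2})\le O(k^{1.37})$ splitters from which no process exits if at
most $k$ processes enter.
\end{proposition}

A \emph{collect object} lets processes \emph{store} values repeatedly. A
\emph{collect} returns at most one stored value per process. For each process
that finished a store before the collect began, this must be the value of the
last such store or of a later one. Let $k$ be the number of processes that ever
store.

\begin{corollary}\label{c:collect}
There is an adaptive collect object in which a collect takes $O(k)$ steps, the
first store of process $x$ takes $O(\min\{k,\log k+\log\log x\})$ steps, and
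its other stores take one step. If the first store may take $O(k)$ steps, then
$O(k)$ registers suffice.
\end{corollary}

\subsection*{Open questions}

Our lower bounds hold for all $M<N$, but the upper bounds need $M\ge Ck$.

\medskip\noindent
\textbf{Open question 1.} Can $2k-1$ names be obtained in $o(k)$ steps when $N$
is polynomial in $k$?

\medskip\noindent
Theorems~\ref{t:adaptive} and~\ref{t:linear} lie at opposite ends of a
trade-off between steps and space.

\medskip\noindent
\textbf{Open question 2.} What is the optimal number of steps with a given
number of registers? In particular, do $O(k)$ registers and $O(\log k)$ steps
suffice when $N$ is polynomial in $k$?

\subsection*{Road map}

\begin{center}\small
\begin{tabular}{lcl}
lemma~\ref{l:descent} (section~\ref{s:log}) & $\longrightarrow$ &
 proposition~\ref{p:log} (section~\ref{s:log})\\
lemma~\ref{l:descent} and theorem~\ref{t:linear} (section~\ref{s:linear}) & $\longrightarrow$ &
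 theorem~\ref{t:adaptive} and the upper bound (section~\ref{s:fast})\\
upper bound and lower bounds (section~\ref{s:lower}) & $\longrightarrow$ &
 theorem~\ref{t:main}\\
theorems~\ref{t:adaptive} and~\ref{t:linear} & $\longrightarrow$ &
 corollary~\ref{c:collect} (section~\ref{s:apps})
\end{tabular}
\end{center}
Proposition~\ref{p:network} is independent of the rest and is proved in
section~\ref{s:apps}.

\section{Logarithmic time renaming}\label{s:log}

We prove proposition~\ref{p:log} in a general form that is needed again in
section~\ref{s:fast}. We use the following expanders, whose existence is shown
in appendix~\ref{a:expander}. Parallel edges are allowed.

\begin{lemma}\label{l:expander}
For all positive integers $U$ and $m$, there is a bipartite graph with left
set $[U]$, right set $[m]$ and left degree $32$ in which every left set $S$ with
$\#S\le 2^{-25}m^2/U$ has at least $30\,\#S$ neighbors.
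\end{lemma}

A \emph{$(U,m)$-filter} has one splitter for each right node of this graph. A
process with input $u\in[U]$ enters the splitters of the distinct neighbors of
$u$, one after the other. If it stops in one of them, it \emph{succeeds} and
returns this right node. Otherwise it \emph{fails}. A call takes at most $128$
steps, and by (S1) no right node is returned twice.

\begin{lemma}\label{l:filter}
If during an execution $n\le 2^{-25}m^2/U$ processes call a $(U,m)$-filter, with
distinct inputs, then at most $n/8$ of them fail.
\end{lemma}

\begin{proof}
The inputs are incident on $32n$ edges, which reach at least $30n$ right nodes.
Say that $p$ of these right nodes are \emph{private}, meaning that exactly one
of the edges reaches them. Then $32n\ge p+2(30n-p)$, so $p\ge 28n$. Each input
has at most $32$ private neighbors. Hence at least $7n/8$ inputs have one. A
process with such an input cannot fail, because it would be alone in the
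splitter of that neighbor.
\end{proof}

The next lemma contains the main construction.

\begin{lemma}\label{l:descent}
Let $4=m_1,m_2,\dots$ be powers of $2$ with $m_{i+1}\ge 2m_i$, and let $f\ge1$
be an integer. Let $\ell(x)$ be the least $i$ with $x\le m_i$. There is an
algorithm, depending only on the sequence and on $f$, with the following
property. Suppose at most $k$ processes run it on distinct positive inputs, and
$g\ge 1$ satisfies
\begin{equation}\label{e:safe}
  m_i^2\ \ge\ 2^{27}\,k\,m_{i+1}\qquad\text{for all } i\ge g.
\end{equation}
Then the outputs are distinct, and the process with input $x$ outputs a positive
integer that is at most $\min\{7x,\ 6m_{\max\{f,g\}}\}$ after
\[
  O\big(\max\{\ell(x)-f,\,0\}+\log m_g\big)
\]
steps. If all inputs are at most $N$, only the first $O(N)$ registers are used.
\end{lemma}

Note that the algorithm does not depend on $k$ or $g$. We first derive the
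proposition.

\begin{proof}[Proof of proposition~\ref{p:log}]
Take $m_i=2^{i+1}$ and $f=1$. Condition~\eqref{e:safe} now says that
$m_g\ge2^{28}k$. For the least such $g$, we have $m_g<2^{29}k$. Thus the names
are less than $2^{32}k$. Since $\ell(x)=O(\log x)$, the number of steps is
$O(\log x+\log k)$.
\end{proof}

\begin{proof}[Proof of the lemma]
At each moment, a process holds a \emph{token}, which serves as its current
name. The tokens of \emph{level} $i\ge1$ are
\begin{itemize}
\item an input token for each integer $x$ with $\ell(x)=i$, and
\item the elements of disjoint tables $B_{i,s}$ of size $m_i/2^s$, for
$s=0,1,\dots,\log m_i$.
\end{itemize}
Level $i$ has at most $3m_i$ tokens. Number all tokens consecutively, level by
level. Within a level, the input tokens come first, in increasing order. The
tokens of levels up to $i$ have numbers at most $3(m_1+\dots+m_i)\le6m_i$.

For each table $B_{i,s}$, we use a separate $(3m_{i+1},m_i/2^s)$-filter
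$F_{i,s}$. Its inputs are the tokens of level $i+1$, and its right set is
$B_{i,s}$.

\medskip\noindent
\emph{Algorithm for input $x$.} Take the input token $x$. Set
$\ell\leftarrow\ell(x)$ and $s\leftarrow0$. While $\ell>f$ and
$s\le\log m_{\ell-1}$, call $F_{\ell-1,s}$ on the current token.
\begin{itemize}
\item After a failure, set $s\leftarrow s+1$.
\item After a success, replace the token by the returned one, and set
$\ell\leftarrow\ell-1$ and $s\leftarrow\max\{s-1,0\}$.
\end{itemize}
When the loop ends, output the number of the current token.

\medskip\noindent
A process calls each filter at most once, and no token is ever held by two
different processes. So the inputs to a filter are distinct, and so are the
outputs of the algorithm. Fix an execution. Let $a(i,s)$ be the number of
processes that at some time have level $i+1$ and counter $s$. Only these
processes can call $F_{i,s}$.

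\medskip\noindent
\emph{Proof that $a(i,s)\le k/4^s$ for all $i\ge g$ and $s\ge0$.} Levels never
increase, so $a(i,s)=0$ for large $i$. We use downward induction on $i$, and for
fixed $i$, upward induction on $s$. The case $s=0$ is trivial.

For $s\ge1$, there are two ways to reach level $i+1$ with counter $s$. The first
is a failure in $F_{i,s-1}$. By induction and~\eqref{e:safe}, the number of
processes that call this filter is at most
\[
  \frac{k}{4^{s-1}}\ \le\ 2^{-25}\,\frac{(m_i/2^{s-1})^2}{3m_{i+1}}.
\]
By lemma~\ref{l:filter}, at most $1/8$ of them fail. The second way is a success
in $F_{i+1,s+1}$, which happens to at most $a(i+1,s+1)$ processes. Therefore,
\[
  a(i,s)\ \le\ \frac18\cdot\frac{k}{4^{s-1}}+\frac{k}{4^{s+1}}
        \ =\ \frac34\cdot\frac{k}{4^s}.
\]

\noindent
\emph{Proof that the output is small.} Consider a process with $\ell>g$. Then
$a(\ell-1,s)\ge1$, and hence $4^s\le k$. Condition~\eqref{e:safe} implies
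$k\le m_g$. So $s\le\log m_g\le\log m_{\ell-1}$, and the second condition of the
loop holds. Thus the loop can only end when $\ell\le\max\{f,g\}$, and the output
is at most $6m_{\max\{f,g\}}$.

Moreover, all tokens below level $\ell(x)$ have numbers less than $6x$. The last
token is one of these or is the input token $x$. So the output is at most $7x$.

\medskip\noindent
\emph{Proof that the algorithm is fast.} We saw that $s\le\log m_g$ while
$\ell>g$. When $\ell\le g$, the counter is only increased from a value that is
at most $\log m_{\ell-1}\le\log m_g$. Hence $s\le\log m_g+1$ at all times.

A process has $d\le\max\{\ell(x)-f,0\}$ successes. Each failure increases the
counter by $1$, and each success decreases it by at most $1$. So it has at most
$d+\log m_g+1$ failures. Each call takes at most $128$ steps.

\medskip\noindent
Finally, if the inputs are at most $N$, only filters $F_{i,s}$ with $m_i<N$ are
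called. Together they have at most $4N$ splitters, and we store them in order of
increasing~$i$.
\end{proof}

\section{Renaming with linear space}\label{s:linear}

We prove theorem~\ref{t:linear}. Here expansion is only needed for sets that
contain half of the nodes.

\begin{lemma}\label{l:digraph}
There is $\gamma>0$ such that for each even $n\ge2$ there is a directed
multigraph on $n$ nodes, with all out-degrees equal to $2$, in which every set
$S$ of $n/2$ nodes contains at least $\gamma n$ nodes with an edge that leaves
$S$.
\end{lemma}

\begin{proof}
There is $\beta>0$ such that for all large $n$, some $4$-regular graph on $n$
nodes has at least $\beta\,\#S$ edges between $S$ and its complement whenever
$\#S\le n/2$~\cite{bollobas}. After decreasing $\beta$, this also holds for the
finitely many other $n$, by taking a cycle with doubled edges. Orient the edges
along an Euler tour. All in- and out-degrees are then $2$, so exactly half of
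the edges between $S$ and its complement leave $S$. If $\#S=n/2$, these are at
least $\beta n/4$ edges, and they have at least $\beta n/8$ different tails.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:linear}]
The algorithm has stages $i=1,2,\dots$ Stage $i$ uses the graph of the lemma
with $n=2^i$ and has a splitter on each node. The two edges out of a node are
labeled \Right\ and \Down. Splitters are numbered stage by stage, and the name of
a process is the number of the splitter where it stops. By (S1), the names are
distinct.

\medskip\noindent
\emph{Algorithm for one stage.} Enter the first splitter of the stage. Suppose
the splitter at node $v$ returns $b\ne\Stop$.
\begin{itemize}
\item If the process has now entered $n/2$ splitters of this stage, it goes to
the next stage.
\item Otherwise, let $w$ be the head of the edge with label $b$ out of $v$. If
the process has not entered $w$ before, it enters $w$. If it has, it enters the
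first splitter of the stage that it has not entered before.
\end{itemize}
The choice depends only on the process's own history and costs no steps.

\medskip\noindent
\emph{Proof that no process passes a stage with $\gamma n>k$.} Let $S$ be the
set of splitters of this stage in which some process has taken a step. This set
grows by one element at a time. It is enough to show that it never has size
$n/2$. Assume otherwise, and consider the first moment at which $\#S=n/2$. No
process has yet returned from $n/2$ splitters of the stage, so none has passed
the stage.

Let $v\in S$ have an edge with label $b$ to a node $w\notin S$. By (S2), some
process that entered $v$ has not yet returned, or obtained \Stop, or obtained
$b$. In the third case, the next splitter of this process is $w$, and it has not
taken a step there. In all three cases, $v$ is the last splitter in which this
process has taken a step.

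Hence different such nodes $v$ give different processes. By
lemma~\ref{l:digraph}, there are at least $\gamma n>k$ of them, which is a
contradiction.

\medskip\noindent
The first stage $i$ with $\gamma2^i>k$ has $2^i=O(k)$. The stages up to $i$
contain fewer than $2^{i+1}$ splitters, and a process enters each of them at most
once. So the names, the steps and the registers are all $O(k)$.
\end{proof}

\section{Fast renaming}\label{s:fast}

We prove theorem~\ref{t:adaptive} and the upper bound in
theorem~\ref{t:main}. We apply lemma~\ref{l:descent} to a second sequence, which
grows doubly exponentially:
\[
  m_i=2^{e_i},\qquad e_1=2,\qquad e_{i+1}=\lfloor 3e_i/2\rfloor .
\]
It satisfies $m_{i+1}\ge2m_i$ and $m_i^{4/3}\le m_{i+1}\le m_i^{3/2}$. Thus
$\ell(x)=O(\log\log x)$ and $m_i^2/m_{i+1}\ge m_i^{1/2}$.
Condition~\eqref{e:safe} holds for the least $g$ with $m_g\ge(2^{27}k)^2$, and
for this $g$,
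\begin{equation}\label{e:mg}
  m_g\le m_{g-1}^{3/2}<(2^{27}k)^3 .
\end{equation}
We call the resulting algorithm the \emph{coarse pass}, and we call the
algorithm of proposition~\ref{p:log} the \emph{fine pass}. They use disjoint
registers.

\begin{proof}[Proof of theorem~\ref{t:adaptive}]
A process runs the coarse pass with $f=1$ on its identifier $x$. After
$O(\log\log x+\log k)$ steps, it has a name $y\le\min\{7x,6m_g\}$. It then runs
the fine pass on $y$. By~\eqref{e:mg}, this takes $O(\log k)$ steps, and it gives
a name $z\le2^{32}k$. The inputs to both passes are at most $7N$, so $O(N)$
registers are used.

To obtain the minimum with $k$, the process alternates the steps of this
algorithm with those of theorem~\ref{t:linear}, on separate registers, until one
of them finishes. It outputs $2z$ if the first one gives the name $z$, and
$2z-1$ if the second one does. For the algorithm that is abandoned, this is the
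same as a crash.
\end{proof}

\begin{proof}[Proof of the upper bound in theorem~\ref{t:main}]
Take $C\ge2^{33}$ so large that the names in theorem~\ref{t:linear} are at most
$Ck$. Then $T(k,N,M)=O(k)$.

For the other bound, let $f$ be the largest index with $12m_f\le M$. A process
runs the coarse pass with this $f$ and obtains $y$. If $y\le M/2$, it outputs
$2y$. Otherwise $y>6m_f$, and so $y\le6m_g$. In this case it runs the fine pass on
$y$, which by~\eqref{e:mg} takes $O(\log k)$ steps and gives $z\le2^{32}k$. It
outputs $2z-1\le M$. The names are distinct.

It remains to bound $\ell(N)-f$. We have $m_{f+1}>M/12\ge M^{1/2}$ and
$m_{\ell(N)-1}<N$. The exponents $e_i$ grow at least by a factor $4/3$, so
\[
  \ell(N)-f\ \le\ 2+\log_{4/3}\frac{2\log N}{\log M}.
\]
Hence the coarse pass takes $O(\log k+\log(\log N/\log M))$ steps.
\end{proof}

\section{Lower bounds}\label{s:lower}

In this section, $k\ge2$ and $2\le M<N$. The bounds hold for any number of
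registers, of any size.

\begin{lemma}\label{l:lower1}
$T(k,N,M)>\log k$.
\end{lemma}

\begin{lemma}\label{l:lower2}
$T(k,N,M)\ge\min\{k-1,\ \log(\log N/\log M)-4\}$.
\end{lemma}

Write $T=T(k,N,M)$ and $L=\log(\log N/\log M)$. The two lemmas give
\[
  \min\{k,\log k+L\}\le\log k+\min\{k,L\}\le 2T+4\le6T,
\]
which completes the proof of theorem~\ref{t:main}.

\medskip
Consider an algorithm with at most $t$ steps. We may assume that each program
takes exactly $t$ steps and then outputs a name in $[M]$, whatever values it
reads. Indeed, we can add dummy reads, and we can redefine the program on
histories that never occur with at most $k$ participants. This allows us to
consider executions with any number of participants.

A read \emph{observes} the last earlier write to its register, if there is one.
We use the following fact. Suppose we keep an initial segment of the steps of
each process, in such a way that every write observed by a kept read is also
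kept. Then the kept steps form an execution, and each kept read returns the same
value as before.

\begin{proof}[Proof of lemma~\ref{l:lower1}]
Suppose an algorithm has $t=\lfloor\log k\rfloor\ge1$ steps. Run all $N$
processes in $t$ rounds. In a round, each process takes one step, and the reads
are scheduled before the writes.

The \emph{past} of a step consists of the step itself, the past of the previous
step of the same process, and, for a read, the past of the write that it
observes. The past of a step in round $r$ involves at most $2^{r-1}$ processes.
This is clear for $r=1$, and it follows by induction because a read only
observes writes from earlier rounds.

Since $N>M$, two processes output the same name. Keep only the pasts of their
last steps. We obtain an execution with at most $2^t\le k$ participants in which
the two names still coincide.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l:lower2}]
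We use the erasing technique of Kim and Anderson~\cite{ka}; see
also~\cite{ck,aacgg}. Suppose an algorithm has $t\le k-2$ steps and $t<L-4$. Then
\[
  N^{2^{-t}}>M^{16}\ge648M .
\]
For $r=0,\dots,t$, we construct an execution with a set $A_r$ of \emph{active}
processes, which have each taken $r$ steps, and at most $r$ \emph{frozen}
processes, which take no further steps. We maintain three properties.
\begin{itemize}
\item[(a)] No read observes a write by an active process other than the reader.
\item[(b)] For each register, all writes that come after the last write by a
frozen process (all writes, if there is no such write) are by a single active
process. If such writes exist, this process \emph{owns} the register.
\item[(c)] $36\,\#A_r\ge N^{2^{-r}}$. In particular, $\#A_r>18M$.
\end{itemize}
By (a), we may \emph{erase} active processes, that is, delete all their steps.
This preserves (a) and (b) and creates no new owners. Initially, $A_0=[N]$ and
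the execution is empty.

\medskip\noindent
\emph{Construction of $A_{r+1}$.} Draw an edge from an active process to the
owner of the register that it accesses next, if this owner exists and is another
process. Each subgraph has at most as many edges as nodes, so the graph is
$3$-colorable. Erase all active processes outside the largest color class. Now no
active process is about to access a register owned by another one. Let
$b=\#A_r/6$. At least $2b$ active processes remain, so one of three cases applies.
In each case, we erase the active processes that are not mentioned.
\begin{itemize}
\item At least $b$ processes are about to read. They do so.
\item At least $\sqrt b$ processes are about to write to pairwise different
registers. They do so.
\item At least $\sqrt b$ processes are about to write to the same register. They
do so, and the last writer is frozen.
\end{itemize}
Properties (a) and (b) still hold. Since $\#A_r\ge18$, we have
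$\#A_{r+1}\ge\sqrt b-1\ge\sqrt{\#A_r}/6$. Thus
$36\,\#A_{r+1}\ge\sqrt{36\,\#A_r}$, which gives (c).

\medskip\noindent
After $t$ rounds, more than $M$ active processes have output a name, so two of
them have the same one. Erase the other active processes. The remaining
execution has at most $t+2\le k$ participants, which is a contradiction.
\end{proof}

\section{Small splitter networks and collect objects}\label{s:apps}

We first prove proposition~\ref{p:network}. Every finite execution in a network
can be extended until all processes have stopped or exited, so we only consider
executions of this kind.

The overall plan is that of Aspnes~\cite{aspnes}: spread the processes over many
wires, and attach a small tree to each wire. He spreads them with a grid, which
has quadratic size. We replace the grid by a recursive construction that triples
in size when it doubles in strength.

\begin{lemma}\label{l:G}
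For each $j\ge0$, there is a network $G_j$ with $3^j$ splitters, depth $2^j$ and
two exits, with the following property. If some process leaves by one exit, then
at least $2^j$ processes stop in $G_j$ or leave by the other exit.
\end{lemma}

\begin{proof}
For $G_0$, take one splitter and use (S2). The network $G_{j+1}$ consists of
three copies $A,B,B'$ of $G_j$. The two exits of $A$ lead to $B$ and $B'$. The
first exits of $B$ and $B'$ are merged, and so are their second exits.

By symmetry, assume that some process leaves $B$ by the first exit. Call a
process \emph{good} if it stops in $G_{j+1}$ or leaves it by the second exit. At
least $2^j$ good processes enter $B$. If some process leaves $B'$ by the first
exit, then at least $2^j$ other good processes enter $B'$. Otherwise, all
processes that enter $B'$ are good. By the property of $A$, these and the
processes that stop in $A$ are at least $2^j$ in number. In both cases, there are
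at least $2^{j+1}$ good processes.
\end{proof}

\begin{lemma}\label{l:W}
For each $j\ge0$, there is a network $W_j$ with $3^j-2^j$ splitters, depth
$2^j-1$ and $2^j$ exits, with the following property. If some process exits,
then the number of stopped processes plus the number of used exits is at least
$2^j$.
\end{lemma}

\begin{proof}
Let $W_0$ be a wire. To obtain $W_{j+1}$, attach a copy of $W_j$ to each exit of
$G_j$. The size and the depth follow by induction.

Suppose a process exits from the first copy. This copy contributes at least
$2^j$ to the sum. If a process exits from the second copy, then that copy also
contributes $2^j$. Otherwise, all processes that enter the second copy stop
there. By lemma~\ref{l:G}, at least $2^j$ processes then stop in $G_j$ or in the
second copy.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p:network}]
Let $j\ge1$ be least with $3^j\ge k$, and let $b=\lceil k/2^{j-1}\rceil$. A
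\emph{block} consists of $W_j$ with a balanced binary tree of $b$ splitters on
each exit. It has $O(k)$ splitters and depth $O(2^j)$.

If between $1$ and $b$ processes enter such a tree, then one of them
stops~\cite[lemma 2]{aspnes}. Indeed, if none stops, then by (S2) all $b+1$ exits
of the tree are used. Fewer than $2^{j-1}$ trees receive more than $b$ processes.
So by lemma~\ref{l:W}, if some process exits from a block, then at least
$2^{j-1}$ processes stop in this block.

Put $b$ blocks in series, with all exits of a block leading to the entrance of
the next. If a process exits from the last block, then at least $b2^{j-1}\ge k$
other processes have stopped, which is impossible. Since $2^j\ge k^{\log_32}$, the
network has $O(bk)=O(k^{2-\log_32})$ splitters. Its depth is $O(b2^j)=O(k)$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{c:collect}]
We use the standard reduction to renaming, see~\cite{af,akpww,ck}. There are
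registers $R_1,R_2,\dots$ and flags numbered $0,1,\dots$ In its first store, a
process obtains a name $y$ by theorem~\ref{t:adaptive} or
theorem~\ref{t:linear}, and raises the flags $0,\dots,\lfloor\log y\rfloor$. Every
store ends by writing the identifier and the value to $R_y$.

A collect reads the flags in order until it finds a flag $j$ that is not raised.
It then reads $R_1,\dots,R_{2^j-1}$. A process that finished a store before the
collect began has a name below $2^j$, so its register is read. If $j\ge1$, then
some name is at least $2^{j-1}$, so $2^j=O(k)$.
\end{proof}

\appendix

\section{The splitter of Lamport, Moir and Anderson}\label{a:splitter}

A splitter has a register $X$ and a \emph{door}, which is initially open. The
process with identifier $x$ does the following.
\begin{enumerate}
\item Write $x$ to $X$.
\item Read the door. If it is closed, return \Right.
\item Close the door.
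\item Read $X$. If it contains $x$, return \Stop. Otherwise return \Down.
\end{enumerate}

For (S1), suppose two processes stop, and let $p$ be the one that writes to $X$
first. Since $p$ reads its own identifier in line~4, the other process executes
line~1 after $p$ has closed the door. It therefore returns \Right, which is a
contradiction.

For (S2), the first process to read the door finds it open and does not return
\Right. The last process to write to $X$ does not return \Down.

\section{Non-explicit expanders}\label{a:expander}

\begin{proof}[Proof of lemma~\ref{l:expander}]
This is the usual random construction. Let $D=32$, and choose the right
endpoints of all edges uniformly and independently. Fix a left set of size
$n\le2^{-25}m^2/U$, and reveal its $Dn$ edges one at a time. Each of them hits an
earlier endpoint with conditional probability at most $Dn/m$. If the set has
fewer than $(D-2)n$ neighbors, this happens at least $2n$ times. So the
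probability that some set of size $n$ fails to expand is at most
\[
  \binom Un\binom{Dn}{2n}\Big(\frac{Dn}{m}\Big)^{2n}
  \le\Big(\frac{eU}{n}\cdot\frac{e^2D^2}{4}\cdot\frac{D^2n^2}{m^2}\Big)^n
  =\Big(\frac{e^3D^4}{4}\cdot\frac{nU}{m^2}\Big)^n\le4^{-n}.
\]
The sum over $n\ge1$ is less than $1$.
\end{proof}

\section{Related work on renaming}\label{a:related}

\noindent
\textbf{Randomness and stronger primitives.} Alistarh, Aspnes, Censor-Hillel,
Gilbert and Guerraoui~\cite{aacgg} use sorting networks with test-and-set
comparators to obtain exactly $k$ names. With randomized comparators, the
expected number of steps is polylogarithmic in $k$. They also prove that
deterministic adaptive algorithms need $\Omega(k)$ steps if identifiers are
unbounded, and that adaptive algorithms with $ck$ names need
$\Omega(k\log(k/c))$ steps in total. These bounds hold in stronger models than
ours. Lemmas~\ref{l:lower1} and~\ref{l:lower2} are restricted to deterministic
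reads and writes, but they apply when $k$ is known, and they give the dependence
on $N$ and $M$. Counting the processes that can influence a step, as in
lemma~\ref{l:lower1}, is a standard method, see for example~\cite{jayanti}.

\medskip\noindent
\textbf{Expanders.} Filters and lemma~\ref{l:filter} are a constant-degree
version of the basic step of Chlebus and Kowalski~\cite{ck}. What we add is the
counter that is carried from one reduction to the next. The invariant
$a(i,s)\le k/4^s$ resembles the geometric bound on misplaced elements in the
analysis of logarithmic-depth sorting networks~\cite{paterson}.

\medskip\noindent
\textbf{Space.} Helmi, Higham and Woelfel~\cite{hhw} study the number of
registers needed for adaptive renaming and its trade-off with the number of
names, without asking for optimal step complexity. The number of splitters in
theorem~\ref{t:linear} is optimal for algorithms that name a process after the
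splitter where it stops. We do not claim a linear space lower bound for arbitrary
algorithms. For collect objects, linear memory with $O(k)$ steps was obtained with
randomization in~\cite{akpww}. Corollary~\ref{c:collect} achieves this
deterministically.

\end{document}
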